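# Dual-primal Isogeometric Tearing and Interconnecting solvers in three dimensions: sharp bounds for adaptively refined multi-patch configurations

Claude

*Autonomous unpublished manuscript*

## Abstract

Recursive patch splitting makes multi-patch Isogeometric Analysis adaptive while keeping a tensor-product space on every patch. The resulting linear systems can be solved with the dual-primal Isogeometric Tearing and Interconnecting method (IETI-DP). The degree-explicit theory of this method is confined to two dimensions. Its bounds contain a factor linear in the spline degree $p$ and, on non-matching interfaces, a factor given by the jump of the diffusion coefficient.

We develop the theory in three dimensions and remove both factors. For balanced configurations with hanging edges and vertices, we construct an IETI-DP solver with a bounded number of primal degrees of freedom per patch. Its condition number is at most $C(1+\log p+\log(H/h))^2$, and this order is attained. The constant is independent of the smoothness, the refinement depth, the coefficient jumps and the ratio of neighboring grid sizes. We also analyze the classical scaled Dirichlet preconditioner in three dimensions. It satisfies the same bound for maximally smooth splines on fine grids, but its condition number can grow linearly in $p$ for $C^0$ splines or on a fixed grid.

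## 1 Introduction

Isogeometric Analysis (IgA) [7] discretizes differential equations with the splines that describe the geometry. Domains of practical interest consist of many patches, each with its own tensor-product space. High degrees pay off only if the singularities of the solution are resolved by local refinement. Takacs and Tyoler [21] achieve this by splitting patches recursively. Every patch keeps its tensor-product structure, and the trace spaces of neighboring patches are nested instead of equal.

Domain decomposition is a natural solution strategy for such discretizations, especially in three dimensions, where direct solvers are expensive. The FETI-DP method [5] was adapted to IgA in [12] under the name IETI-DP. For low-order finite elements in three dimensions, its condition number is $O((1+\log(H/h))^2)$, independently of coefficient jumps [11, 23]. Polylogarithmic bounds for spectral elements go back to [15]. The isogeometric estimates in [1, 2, 6] do not track the spline degree.

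Schneckenleitner and Takacs [16] proved the degree-explicit bound $Cp(1+\log p+\log(H/h))^2$ for fully matching patches in two dimensions. For three dimensions they gave numerical evidence [17], and we know of no degree-explicit proof even in the matching case.

Takacs and Tyoler [22] extended the two-dimensional bound to adaptively refined configurations. Their estimate has an additional factor, the largest ratio of the coefficient on the finer side of an interface to that on the coarser side. They suggested a deluxe-type preconditioner as a remedy and tested it numerically. A related restriction appears for low-order mortar methods [9, 10], where the coefficients dictate the choice of the nonmortar side. In an adaptive conforming method, the refinement has already made that choice.

In this work, we construct an IETI-DP solver for adaptively refined three-dimensional configurations and prove (Theorem 4.2) that
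$$
\kappa\le C\Lambda^2,\qquad \Lambda:=1+\max_k\Big(\log p_k+\log\frac{H_k}{h_k}\Big).
$$
Here $p_k$, $H_k$ and $h_k$ are the degree, the size and the grid size of the $k$-th patch. The constant depends only on the distortion of the initial patches and on the quasi-uniformity of the grid within each patch. The bound is sharp (Theorem 5.2).

We also treat the classical scaled Dirichlet preconditioner on fully matching patches. For splines of smoothness $C^{p-r}$, its worst-case condition number lies between constant multiples of $\Lambda^2+\rho$ and $\Lambda(\Lambda+\rho)$, where
$$
\rho\simeq p\,\frac hH+r\log\Big(1+\frac pr\Big).
$$
So a factor $p$ is really present for the classical method in three dimensions, unless the splines are smooth and the grid is fine.

The analysis rests on identifying the finest length that a spline space resolves. This length is $h/(p\rho)$, whereas the first B-spline has width $h/p$. We find it with an analogue of Newman's inequality for Müntz polynomials [14, 3] and an integral formula of Kieburg, Kuijlaars and Stivigny [8]. The subsequent splitting into edge and face contributions follows the pattern of classical substructuring theory [23].

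Section 2 introduces the discretization, and Section 3 the solver. Section 4 contains the condition number estimate. Section 5 treats the classical preconditioner and the lower bounds.

## 2 Model problem and preliminaries

Let $\Omega\subset\mathbb R^3$ be a bounded, connected Lipschitz domain and $f\in L^2(\Omega)$. We seek $u\in H^1_0(\Omega)$ with
$$
a(u,v):=\int_\Omega\nu\,\nabla u\cdot\nabla v\,dx=\int_\Omega fv\,dx\qquad\text{for all }v\in H^1_0(\Omega).
$$
The domain is composed of non-overlapping *initial patches* $G_i(\widehat\Omega)$, where $\widehat\Omega=(0,1)^3$.

**Assumption 2.1.** There is a constant $C_G$ such that each $G_i$ satisfies
$$C_G^{-1}H|x-y|\le|G_i(x)-G_i(y)|\le C_GH|x-y|$$
with some size $H=H(i)>0$. The closures of two initial patches are disjoint or meet in a common vertex, edge or face, on which $G_j^{-1}\circ G_i$ is an isometry. The boundary $\partial\Omega$ is a union of closed faces. The coefficient $\nu$ is a positive constant on each initial patch.

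A *box* of level $j$ is the image under some $G_i$ of a dyadic cube of side length $2^{-j}$. Splitting a box replaces it by its eight children. The *patches* $\Omega_1,\dots,\Omega_K$ are the boxes left after finitely many splittings. Each inherits a parameterization over $\widehat\Omega$, a size $H_k=2^{-j}H$ and a coefficient $\nu_k$. We identify patches with their indices. The *family* $\mathcal F(k)$ consists of the patches with the same parent as $k$, and $\mathcal F(k)=\{k\}$ on level zero.

**Assumption 2.2 (Balance).** The levels of two patches with intersecting closures differ by at most one.

The *cells* of a box are its vertices and its relatively open edges and faces. Since the dyadic partitions refine each other, any two cells are disjoint or nested. A cell of a patch is *hanging* if it is strictly contained in a cell of another patch, and *maximal* otherwise. The maximal cells partition the skeleton $\bigcup_k\partial\Omega_k$.

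An *interface* is a maximal edge or face $\Gamma\not\subset\partial\Omega$. It is *regular* if its own edges and vertices are all maximal. Its *sides* are the boxes that have $\Gamma$ as a cell. We write
$$
\mathcal N(\Gamma):=\{k:\overline\Omega_k\cap\Gamma\ne\emptyset\},\qquad \Gamma_k:=\overline\Gamma\cap\overline\Omega_k .
$$

**Lemma 2.1.** *Let $\Gamma$ be an interface.*

(a) *Every side is a patch or has been split. The set $\mathcal N(\Gamma)$ consists of the unsplit sides and of the two (for an edge) or four (for a face) children of each split side that touch $\Gamma$.*

(b) *If a side is split, or equivalently if $\Gamma$ contains a hanging cell, then $\Gamma$ is regular.*

*Proof.* Let $\Gamma$ be a cell of a patch of level $j$. By maximality, no patch of lower level touches $\Gamma$. By Assumption 2.2, no patch of level above $j+1$ does. This gives (a). If a side is split, every point of $\overline\Gamma$ touches a patch of level $j+1$, and hence no patch of level below $j$. So no cell in the boundary of $\Gamma$ hangs. ∎

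For each patch we choose a degree $p_k\ge1$, a knot multiplicity $r_k\in\{1,\dots,p_k\}$ and three partitions of $[0,1]$. Let $X_{k,1},X_{k,2},X_{k,3}$ be the corresponding spaces of splines of degree $p_k$ and smoothness $C^{p_k-r_k}$. Let $U_k$ be their tensor product, mapped to $\Omega_k$, and let $V_k\subset U_k$ consist of the functions that vanish on $\partial\Omega\cap\overline\Omega_k$.

**Assumption 2.3.** There are $C_Q>0$ and grid sizes $\widehat h_k\in(0,1]$ such that all knot spans of patch $k$ have length at most $\widehat h_k$. In each partition, distinct points among the breakpoints and the point $1/2$ are at least $C_Q\widehat h_k$ apart.

We set $h_k:=H_k\widehat h_k$, so that $\Lambda=1+\max_k\log(p_k/\widehat h_k)$.

**Assumption 2.4 (Nested interface spaces).** Every interface $\Gamma$ has a *master* $m=m(\Gamma)$. This is a patch that has $\Gamma$ as a cell and satisfies $U_m|_{\Gamma_k}\subseteq U_k|_{\Gamma_k}$ for all $k\in\mathcal N(\Gamma)$.

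For example, give all patches the same degree, smoothness and number of uniform knot spans. Then Assumptions 2.3 and 2.4 hold for every balanced refinement, with $C_Q=1/2$. The assumptions also allow arbitrarily different grid sizes and degrees on neighboring patches.

Let $V:=\prod_kV_k$. The Galerkin solution is sought in the subspace $V^C$ of continuous functions. We extend $a$ to $V$ as the sum of its patch contributions $a_k$.

## 3 IETI-DP

### 3.1 The primal space

All integrals over edges and faces are taken in the parameter domain. Let $e\not\subset\partial\Omega$ be an edge of a patch, and let $m(e)$ be the master of the interface containing $e$. In the parameter domain of $m(e)$, the edge $e$ is an axis-parallel unit segment or one of its halves. We denote the $L^2(e)$-orthogonal projection onto $U_{m(e)}|_e$ by $\pi_e$.

**Definition 3.1.** The space $\widetilde V$ consists of all $w=(w_k)\in V$ with the following properties.

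- **(P1)** At every vertex $x$ of a patch, all $w_k$ with $x\in\overline\Omega_k$ have the same value $w(x)$.
- **(P2)** For every patch $k$ and each of its edges $e\not\subset\partial\Omega$, we have $\int_e(w_k-w_{m(e)})=0$.
- **(P3)** For the same $k$ and $e$, the function $\pi_e(w_k-w_{m(e)})$ vanishes at both endpoints of $e$.

Conditions (P1) and (P2) are the usual vertex and edge constraints. Condition (P3) prescribes two weighted edge averages and follows from (P1) on matching edges. It prevents a fine patch from meeting (P1) with a spike that its coarse neighbor cannot resolve.

Clearly $V^C\subset\widetilde V$, and $a$ is positive definite on $\widetilde V$. The constraints do not depend on $\nu$, and they involve a bounded number of functionals on each patch. As usual, $\widetilde V$ is the $a$-orthogonal sum of the patch-local spaces on which these functionals vanish and a primal space of dimension $O(K)$. A solve with the stiffness matrix $\widetilde A$ of $\widetilde V$ therefore consists of independent patch problems and one coarse problem.

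### 3.2 The Schur complement system

For an interface $\Gamma$ with master $m$, let $B_\Gamma w$ be the vector of the B-spline coefficients of the jumps
$$
(w_k-w_m)|_{\Gamma_k}\in U_k|_{\Gamma_k},\qquad k\in\mathcal N(\Gamma)\setminus\{m\}.
$$
They are computed by knot insertion and degree elevation. Let $B$ collect the $B_\Gamma$ of all interfaces, edges as well as faces. A function $w\in\widetilde V$ belongs to $V^C$ exactly if $Bw=0$. Enforcing this condition by (redundant) Lagrange multipliers gives
$$
F\underline\lambda=\underline d,\qquad F:=B\widetilde A^{-1}B^\top,\qquad \underline d:=B\widetilde A^{-1}\underline f .
$$
We solve this system with preconditioned conjugate gradients. For a preconditioner $M$, the condition number $\kappa(MF)$ is the ratio of the extreme nonzero eigenvalues of $MF$.

### 3.3 The preconditioner

Let $W_\Gamma$ consist of all $z\in\prod_{k\in\mathcal N(\Gamma)}V_k$ such that any two patches in the same side of $\Gamma$ have equal averages over their common edges. If no side is split, this is no restriction. By (P2), every function in $\widetilde V$ restricts to an element of $W_\Gamma$.

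**Definition 3.2.** Let $M:=\operatorname{diag}_\Gamma(M_\Gamma)$, where the symmetric matrix $M_\Gamma$ is given on $B_\Gamma W_\Gamma$ by
$$
\langle M_\Gamma\underline\mu,\underline\mu\rangle=\min\Big\{\sum_{k\in\mathcal N(\Gamma)}a_k(z_k,z_k):\ z\in W_\Gamma,\ B_\Gamma z=\underline\mu\Big\}
\tag{3.1}
$$
and vanishes on the orthogonal complement.

Each block involves only the patches that touch one interface, at most five for a face. Consider a face shared by two patches $k$ and $m$. Let $S_k$ and $S_m$ be the Schur complements of their stiffness matrices onto the closed face, and let $E$ be the embedding matrix. Then
$$
M_\Gamma=S_k-S_kE\,(S_m+E^\top S_kE)^{+}E^\top S_k ,
$$
which equals $(S_k^{-1}+ES_m^{-1}E^\top)^{-1}$ when the inverses exist. This is the parallel sum known from deluxe scaling [4, 2], and it has the form suggested in [22] for two dimensions.

## 4 Condition number estimate

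**Definition 4.1.** We write $A\lesssim B$ if $A\le CB$ with a constant that depends only on $C_G$ and $C_Q$. We write $A\simeq B$ if $A\lesssim B\lesssim A$.

We start from a standard description of the spectrum, cf. [13]. For $w\in\widetilde V$, let
$$\operatorname{dist}(w)^2:=\min_{v\in V^C}a(w-v,w-v).$$

**Lemma 4.1.** *Let $M$ be symmetric positive semidefinite, and positive definite on $B\widetilde V$. The extreme nonzero eigenvalues of $MF$ are the extreme values of*
$$
\langle MBw,Bw\rangle\big/\operatorname{dist}(w)^2,\qquad w\in\widetilde V\setminus V^C .
\tag{4.1}
$$

*Proof.* The range of $F$ is $B\widetilde V$, and
$$\langle F^+Bw,Bw\rangle=\min\{a(z,z):z\in\widetilde V,\ Bz=Bw\}=\operatorname{dist}(w)^2.$$
So (4.1) is the Rayleigh quotient of $F^{1/2}MF^{1/2}$ on that range. ∎

The upper bound for (4.1) will be immediate. For the lower bound, we must glue the minimizers of (3.1) to a continuous function. We prepare this in three steps, concerning univariate splines, single patches and interfaces.

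### 4.1 The finest scale of a spline space

In this subsection we omit the patch index, and $\|\cdot\|$ is the $L^2$-norm. Define
$$
\rho:=\sum_{j=1}^p\max\Big\{\widehat h,\frac1{\lceil j/r\rceil}\Big\}\simeq p\widehat h+r\log\Big(1+\frac pr\Big),\qquad
\tau:=\frac{\widehat h}{p\rho}.
\tag{4.2}
$$
Then $\max\{r,p\widehat h\}\le\rho\le p$, and so $1+\log(1/\tau)\lesssim\Lambda$.

Let $T=(t_1,\dots,t_n)$ be a list of positive numbers, none of which occurs more than $p$ times. Put $\Sigma(T):=\sum_j1/t_j$. For $q\in\{p-1,p\}$, let $\mathcal S_q(T)\subset L^2(0,\infty)$ be spanned by the functions $(t-x)_+^{q-i}$, where $t\in T$ and $i\ge0$ is smaller than the multiplicity of $t$. These are the splines of degree $q$ with knots $T$ that vanish for large $x$.

**Lemma 4.2.** *The operator $\mathcal Rv:=pv-xv'$ maps $\mathcal S_p(T)$ bijectively onto $\mathcal S_{p-1}(T)$, and*
$$
p\|v\|\le\|\mathcal Rv\|,\qquad\|v'\|\le\sqrt2\,\Sigma(T)\,\|\mathcal Rv\|\qquad\text{for all }v\in\mathcal S_p(T).
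$$

*Proof.* A basis of $\mathcal S_p(T)$ is given by $v_{\lambda,i}=\partial_\lambda^i(1-\lambda x)_+^p$, where $1/\lambda\in T$ and $i$ is as above. We have
$$
\mathcal Rv_{\lambda,i}=p\,\partial_\lambda^i(1-\lambda x)_+^{p-1},\qquad
-v_{\lambda,i}'=\lambda\,\mathcal Rv_{\lambda,i}+i\,\mathcal Rv_{\lambda,i-1}.
$$
Hence $\mathcal R$ is bijective, and $\mathcal J:\mathcal Rv\mapsto-v'$ is an endomorphism of $\mathcal S_{p-1}(T)$ with eigenvalues $1/t_j$. Integration by parts gives
$$
(\mathcal Rv,v)=(p+\tfrac12)\|v\|^2,\qquad
(\mathcal J\mathcal Rv,\mathcal Rv)=\frac p2v(0)^2+\int_0^\infty x\,v'(x)^2\,dx\ge0 .
$$
The first identity proves the first estimate. By the second, the symmetric part $\mathcal H$ of $\mathcal J$ is positive semidefinite. Its trace is $\Sigma(T)$. Since $\mathcal J$ has real eigenvalues, it is triangular in some orthonormal basis. Therefore its Frobenius norm satisfies
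$$\|\mathcal J\|_F\le\sqrt2\,\|\mathcal H\|_F\le\sqrt2\operatorname{tr}\mathcal H,$$
which proves the second estimate. ∎

The next proof uses the following identity [8, Theorem 2.3]. Let $\mathsf T$ and $\mathsf X$ be Hermitian $n\times n$ matrices with simple eigenvalues $t_i$ and $x_j$, and let $s\ge0$. Then
$$
\det\big[(t_i-x_j)_+^{s+n-1}\big]_{i,j}=c_{n,s}\,\Delta(t)\Delta(x)\int_{U(n)}\det(\mathsf T-U\mathsf XU^*)^s\,\mathbf 1_{\{\mathsf T-U\mathsf XU^*>0\}}\,dU .
\tag{4.3}
$$
Here $\Delta$ is the Vandermonde determinant, $dU$ is the Haar measure on the unitary group, and $c_{n,s}>0$.

**Lemma 4.3.** *If $n\le p$, there is a nonzero $u\in\mathcal S_{p-1}(T)$ with $u(0)^2\ge2(p-n)\,\Sigma(T)\,\|u\|^2$.*

*Proof.* Let $\mathcal K$ be the maximum of $u(0)^2/\|u\|^2$. Using divided differences in $t$ as a basis, we see that $\mathcal K$ depends continuously on $T$. So we may assume that the $t_j$ are distinct.

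Let $\mathsf G(\epsilon)$ be the Gram matrix of the functions $(t_i+\epsilon-x)_+^{p-1}$ in $L^2(0,\infty)$. Then $\mathsf G'(0)=gg^\top$ with $g_i=t_i^{p-1}$. Consequently,
$$
\frac{d}{d\epsilon}\log\det\mathsf G(\epsilon)\Big|_{\epsilon=0}=g^\top\mathsf G(0)^{-1}g=\mathcal K .
$$
By the Andréief (Cauchy–Binet) formula,
$$
\det\mathsf G(\epsilon)=\frac1{n!}\int_{(0,\infty)^n}\det\big[(t_i+\epsilon-x_j)_+^{p-1}\big]^2\,dx .
$$
We apply (4.3) with $s=p-n$. If $\mathsf X>0$ and $\mathsf Y:=\mathsf T-U\mathsf XU^*>0$, then $\mathsf Y\le\mathsf T$. For $\epsilon>0$, monotonicity of eigenvalues gives
$$\det(\mathsf Y+\epsilon I)\ge\det\mathsf Y\,\prod_j(1+\epsilon/t_j).$$
The shift does not change $\Delta(t)$ and enlarges the domain of integration. Hence
$$\det\mathsf G(\epsilon)\ge\det\mathsf G(0)\prod_j(1+\epsilon/t_j)^{2(p-n)},$$
and the claim follows as $\epsilon\downarrow0$. ∎

**Lemma 4.4.** *Let $p\ge2$, and let $v$ be a spline of degree $p$ on an open interval $I$ that contains at most $p/2$ knots, counted with multiplicity. On the middle third $I'$ of $I$, we have $\|v'\|_{L^2(I')}\lesssim p\,|I|^{-1}\|v\|_{L^2(I)}$.*

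*Proof.* We may assume $I=(-3,3)$ and $\|v\|_{L^2(I)}=1$. Let $n=\lfloor p/2\rfloor$, so that $v\in C^n$. Expand $v$ in the B-splines $N_i$ of the open knot vector on $I$. By de Boor's estimate [18, Theorem 4.41], the coefficient of $N_i$ is at most $(2p+3)9^p|\operatorname{supp}N_i|^{-1/2}$ in modulus.

A B-spline of degree at least $p-n$ has more than $p/2$ knots, so one of them is an endpoint of $I$. If its support meets $(-2,2)$, that support therefore has length at least one. In the differentiation formula for B-spline series, each of the first $n$ derivatives thus increases the largest coefficient relevant for $(-2,2)$ by a factor of at most $2p$.

Put $g(x):=v(2x)$. It follows that $\|g^{(n)}\|_{L^2(-1,1)}\le A^n$, where $A=Cp\ge p$ with an absolute constant $C$. Let $g_i$ be the coefficients of $g$ in the orthonormal Legendre basis, and let $\lambda_i=i(i+1)$. Then
$$
\sum_{i\ge n}g_i^2\prod_{j=0}^{n-1}(\lambda_i-\lambda_j)=\int_{-1}^1(1-x^2)^n|g^{(n)}|^2\,dx\le A^{2n}.
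$$
If $\lambda_i\ge2A^2$, the product is at least $(\lambda_i/2)^n\ge A^{2n-2}\lambda_i/2$. Treating the remaining indices trivially, we obtain
$$\int_{-1}^1(1-x^2)|g'|^2\,dx=\sum_i\lambda_ig_i^2\le4A^2.$$
Restriction to $|x|\le1/2$ finishes the proof. ∎

For subspaces with additional boundary conditions, degree-independent inverse inequalities are known [20]. We need the full space, together with functions that attain the inverse inequality.

**Theorem 4.1.** *Let $X$ be one of the univariate spline spaces of a patch.*

(a) *If $I$ is $(0,1)$ or one of its halves, then all $v\in X$ satisfy*
$$
\|v'\|_{L^2(I)}\lesssim\tau^{-1}\|v\|_{L^2(I)},\qquad\|v\|_{L^\infty(I)}^2\lesssim\tau^{-1}\|v\|_{L^2(I)}^2 .
$$

(b) *For every $\delta\in[\tau,1]$ there is a* layer function *$\phi_\delta\in X$ with*
$$
\phi_\delta(0)=1,\qquad\phi_\delta(1)=0,\qquad\|\phi_\delta\|^2\lesssim\delta,\qquad\|\phi_\delta'\|^2\lesssim\delta^{-1},\qquad\|\phi_\delta\|_{L^\infty}\lesssim1 .
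$$
*The same holds with the endpoints exchanged.*

*Proof.* In both parts, the $L^\infty$-bound follows from the other bounds and
$$v(x)^2\le|I|^{-1}\|v\|_{L^2(I)}^2+2\|v\|_{L^2(I)}\|v'\|_{L^2(I)}.$$

(a) We only use that the breakpoints are at least $C_Q\widehat h$ apart. This remains true for a rescaled half, so let $I=(0,1)$. If $r>p/8$, then $\tau^{-1}\ge p^2/(8\widehat h)$, and the polynomial inverse inequality [19, Theorem 3.91] on each knot span suffices.

Now let $r\le p/8$ and $L:=\min\{1,C_Qp\widehat h/(4r)\}$. An open interval of length at most $L$ contains at most $p/2$ knots. Moreover, $p/L\lesssim\rho/\widehat h=(p\tau)^{-1}$. Put $d(x):=\min\{x,1-x,L\}$. We apply Lemma 4.4 on the interval with center $x$ and length $d(x)$, square, multiply by $d(x)$ and integrate over $x$. Since $d$ is 1-Lipschitz, Fubini's theorem yields
$$
\|d\,v'\|\lesssim p\|v\| .
\tag{4.4}
$$
This proves the claim on $(L/4,1-L/4)$.

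Choose $b\in[L/4,L/2]$ with $v(b)^2\le4\|v\|^2/L$. The function $(v-v(b))\mathbf 1_{(0,b)}$ lies in $\mathcal S_p(T)$, where $T$ consists of the knots in $(0,b)$ and $p$ copies of $b$. The $j$-th of these knots in $(0,b)$ is at least $C_Q\lceil j/r\rceil\widehat h$, so $\Sigma(T)\lesssim\rho/\widehat h$. Lemma 4.2 and (4.4) give
$$
\|v'\|_{L^2(0,b)}\lesssim(p\tau)^{-1}\big(p\|v-v(b)\|_{L^2(0,b)}+\|xv'\|_{L^2(0,b)}\big)\lesssim\tau^{-1}\|v\| .
$$
The right end of the interval is treated in the same way.

(b) For $\delta\ge\widehat h/p$, take
$$
\phi_\delta(x)=(1-x/\xi)_+^q\qquad\text{with}\qquad(2\delta)^{-1}\le q/\xi\le2\delta^{-1}.
\tag{4.5}
$$
If $\delta\ge1/p$, we choose $\xi=1$ and $q=\lceil1/\delta\rceil$. Otherwise we choose $q=p$ and the first breakpoint $\xi\ge p\delta$. Then $\|\phi_\delta\|^2\le\delta$ and $\|\phi_\delta'\|^2\le2/\delta$.

Let $\tau\le\delta<\widehat h/p$, which implies $p\ge2$. Let $t_1\le\dots\le t_p$ be the first $p$ positive knots, and let $\Sigma_n:=\sum_{j\le n}1/t_j$. From $t_j\le\min\{1,\lceil j/r\rceil\widehat h\}$ we get
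$$\Sigma_{\lceil p/2\rceil}\ge\Sigma_p/2\ge(2p\tau)^{-1}.$$
Let $n\le\lceil p/2\rceil$ be minimal with $\Sigma_n\ge(2p\delta)^{-1}$. Since $\Sigma_1\lesssim(p\delta)^{-1}$ and $\Sigma_{j+1}\le2\Sigma_j$, we have $\Sigma_n\simeq(p\delta)^{-1}$. Also $p-n\ge p/3$.

Lemma 4.3 provides $u\in\mathcal S_{p-1}(t_1,\dots,t_n)$ with $u(0)=p$ and $\|u\|^2\lesssim p^2\delta$. The function $\phi_\delta:=\mathcal R^{-1}u$ belongs to $X$, equals one at $0$ and vanishes at $1$. Lemma 4.2 gives $\|\phi_\delta\|^2\lesssim\delta$ and $\|\phi_\delta'\|^2\lesssim\Sigma_n^2p^2\delta\lesssim\delta^{-1}$. ∎

### 4.2 Estimates on a single patch

We now work in the parameter domain of patch $k$. Let $\tau_k$ and $\rho_k$ be given by (4.2). For $u\in U_k$, define
$$
|u|_k:=|u|_{H^1(\widehat\Omega)},\qquad
\|u\|_*:=\sup_\gamma\|u\|_{L^2(\gamma)},\qquad
N_k(u):=\|u\|_{H^1(\widehat\Omega)}^2+\|u\|_*^2 ,
$$
where $\gamma$ runs over all axis-parallel unit segments in the closed cube. Assumption 2.1 and Theorem 4.1(a) give
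$$
a_k(u,u)\simeq\nu_kH_k|u|_k^2,\qquad N_k(u)\lesssim\tau_k^{-2}\|u\|_{L^2(\widehat\Omega)}^2 .
\tag{4.6}
$$
In products such as $\phi_\delta(x)\phi_\delta(y)$, each layer function is taken from the space of its own variable.

**Lemma 4.5 (Embedding lemma).** *If $u\in U_k$ has mean value $c$ over $\widehat\Omega$, then $N_k(u-c)\lesssim\Lambda|u|_k^2$.*

*Proof.* Let $(e_i)$ be an $L^2$-orthonormal and $H^1$-orthogonal basis of $X_{k,1}$. Then $\omega_i:=\|e_i\|_{H^1}$ satisfies $1\le\omega_i\lesssim\tau_k^{-1}$. Every $v$ in the span of the $e_i$ with $\omega_i\le s$ satisfies $v(x)^2\le3s\|v\|^2$. Hence $\sum_{\omega_i\le s}e_i(x)^2\le3s$.

Define $\tilde e_j$ and $\tilde\omega_j$ in the same way for $X_{k,2}$. For $v\in X_{k,1}\otimes X_{k,2}$, the Cauchy–Schwarz inequality gives
$$
v(x,y)^2\le\|v\|_{H^1}^2\sum_{i,j}\frac{e_i(x)^2\tilde e_j(y)^2}{\max\{\omega_i,\tilde\omega_j\}^2}\lesssim\Lambda\|v\|_{H^1}^2 ,
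$$
because each dyadic range of the maximum contributes a bounded amount. Integration over the third variable and Poincaré's inequality complete the proof. ∎

Consider a face, say $\{z=0\}$. From now on, let $e_i$ and $\tilde e_j$ be the $L^2$-orthonormal discrete *Dirichlet* eigenfunctions in $X_{k,1}$ and $X_{k,2}$, with eigenvalues $\omega_i^2$ and $\tilde\omega_j^2$. For a spline $g=\sum g_{ij}e_i(x)\tilde e_j(y)$ that vanishes on the boundary of the face, put
$$
\|g\|_{00}^2:=\sum_{i,j}(\omega_i+\tilde\omega_j)\,g_{ij}^2 .
$$
This norm depends only on the trace space of the face.

**Lemma 4.6 (Face lemma).**

(a) *There is $u\in U_k$ with $|u|_k^2\lesssim\|g\|_{00}^2$ that equals $g$ on the face and vanishes on the other five faces.*

(b) *If $u\in U_k$ vanishes on the boundary of the face, its trace $g$ satisfies $\|g\|_{00}^2\lesssim\Lambda N_k(u)$.*

*Proof.* (a) Since $\pi\le\omega_i,\tilde\omega_j\lesssim\tau_k^{-1}$, we can choose $\delta_{ij}\in[\tau_k,1]$ with $\delta_{ij}^{-1}\simeq\omega_i+\tilde\omega_j$. By orthogonality, $u=\sum g_{ij}e_i(x)\tilde e_j(y)\phi_{\delta_{ij}}(z)$ has the required properties.

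(b) By symmetry, it suffices to estimate $\sum\omega_ig_{ij}^2$. Let
$$
\mathcal K(\delta,y):=\min\big\{\|g(\cdot,y)-v\|^2+\delta^2\|v'\|^2:\ v\in X_{k,1},\ v(0)=v(1)=0\big\}.
$$
Expansion in eigenfunctions and the identity $\int_0^\infty\omega^2(1+\delta^2\omega^2)^{-1}d\delta=\pi\omega/2$ show that
$$
\sum_{i,j}\omega_ig_{ij}^2=\frac2\pi\int_0^\infty\int_0^1\mathcal K(\delta,y)\,dy\,\frac{d\delta}{\delta^2}.
$$
For $\delta>1$ we choose $v=0$, which contributes at most $\|g\|_{L^2}^2\le\|u\|_*^2$. For $\delta<\tau_k$ we choose $v=g(\cdot,y)$. This contributes $\tau_k\|\partial_xg\|_{L^2}^2\lesssim|u|_k^2$, by Theorem 4.1(a) in the variable $z$.

For $\tau_k\le\delta\le1$ we choose $u(\cdot,y,\delta)$ and remove its two endpoint values with layer functions of width $\delta$. This gives
$$
\mathcal K(\delta,y)\lesssim\|u(\cdot,y,\delta)-u(\cdot,y,0)\|^2+\delta^2\|\partial_xu(\cdot,y,\delta)\|^2+\delta\big(u(0,y,\delta)^2+u(1,y,\delta)^2\big).
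$$
After integration, Hardy's inequality bounds the first term by $4\|\partial_zu\|^2$. The second term gives at most $\|\partial_xu\|^2$, and the third at most $2\log(1/\tau_k)\|u\|_*^2$. ∎

**Lemma 4.7 (Tearing lemma).** *Let $g$ be continuous on $\partial\widehat\Omega$. Assume that on each face $\Phi$ it agrees with some $u_\Phi\in U_k$. Then there is $u\in U_k$ with trace $g$ and $|u|_k^2\lesssim\Lambda\sum_\Phi N_k(u_\Phi)$.*

*Proof.* For each edge $e$, multiply $g|_e$ by layer functions of width $\tau_k$ in the two transversal variables, and call the result $g_e$. For each vertex $x$, multiply $g(x)$ by three such functions, and call the result $g_x$. Then $u_0:=\sum_eg_e-2\sum_xg_x$ equals $g$ on all twelve edges.

Theorem 4.1 gives $\|u_0\|_{L^2}^2\lesssim\tau_k^2\sum_e\|g\|_{L^2(e)}^2$. So (4.6) yields $N_k(u_0)\lesssim\sum_\Phi N_k(u_\Phi)$. Each $u_\Phi-u_0$ vanishes on $\partial\Phi$. We extend its trace on $\Phi$ by Lemma 4.6 and add the six extensions to $u_0$. ∎

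### 4.3 Interfaces and the main result

We abbreviate $\|\cdot\|_e:=\|\cdot\|_{L^2(e)}$. By Assumption 2.2, such norms change only by bounded factors between the parameter domains of neighboring patches.

**Lemma 4.8.** *Let $\Gamma$ be an interface with master $m$, and let $k\in\mathcal N(\Gamma)$.*

(a) *We have $\tau_k\lesssim\tau_m$.*

(b) *Let $e\subset\Gamma$ be an edge of patch $k$ with endpoint $x$. For all $w\in\widetilde V$ and $g\in U_m|_e$, we have $\tau_m|w(x)-g(x)|^2\lesssim\|w_k-g\|_e^2$.*

(c) *Let $\Gamma$ be a face. Let $b$ be continuous on $\partial\Gamma$ and a trace of $U_m$ on each edge. Then $b$ has an extension $\mathcal Cb\in U_m|_{\overline\Gamma}$, linear in $b$ and independent of $k$, such that some $u\in U_k$ satisfies*
$$u=\mathcal Cb\ \text{ on }\Gamma_k,\qquad N_k(u)\lesssim\|b\|_{L^2(\partial\Gamma)}^2.$$

*Proof.* (a) By Lemma 2.1, $\Gamma_k$ contains a vertex $x$ of $\Gamma$ and an edge $e$ of patch $k$ that ends at $x$. This edge is an edge of the master or half of one. The master's layer function $\phi$ of width $\tau_m$ at $x$ lies in $U_k|_e$. So $1=\phi(x)^2\lesssim\tau_k^{-1}\|\phi\|_e^2\lesssim\tau_m/\tau_k$.

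(b) By (P1) and (P3), $w(x)-g(x)$ is the value of $\pi_e(w_k-g)$ at $x$. Now apply Theorem 4.1(a) in the master patch.

(c) Let $\mathcal Cb$ be the Coons interpolant with layer functions of width $\tau_m$ as blending functions. That is, we add the four edge functions, each multiplied by one layer function, and subtract the four vertex values, each multiplied by two. Then $\|\mathcal Cb\|_{L^2(\Gamma)}^2\lesssim\tau_m\|b\|^2$. Theorem 4.1(a) in the master patch gives
$$
\|\nabla\mathcal Cb\|_{L^2(\Gamma)}^2+\|\mathcal Cb\|_{L^\infty(\Gamma)}^2\lesssim\tau_m^{-1}\|b\|^2,\qquad\|\mathcal Cb\|_{L^2(\gamma)}^2\lesssim\|b\|^2
$$
for all axis-parallel segments $\gamma\subset\overline\Gamma$. Let $u$ be the product of $\mathcal Cb|_{\Gamma_k}$ with a layer function of patch $k$ in the normal variable. We choose the width $\max\{\tau_k,\tau_m\}$, which is comparable to $\tau_m$ by (a). The bound for $N_k(u)$ follows. ∎

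We can now prove the main result.

**Theorem 4.2.** *Let Assumptions 2.1–2.4 hold, and let $M$ be given by Definition 3.2. Then*
$$
\kappa(MF)\le C\Big(1+\max_k\Big(\log p_k+\log\frac{H_k}{h_k}\Big)\Big)^2,
$$
*where $C$ depends only on $C_G$ and $C_Q$.*

*Proof.* Let $w\in\widetilde V$. For every $v\in V^C$, the restriction of $w-v$ is admissible in (3.1) with $\underline\mu=B_\Gamma w$. A patch has 18 edges and faces, so it belongs to at most 18 of the sets $\mathcal N(\Gamma)$. Hence
$$\langle MBw,Bw\rangle\le18\operatorname{dist}(w)^2.$$
By Lemma 4.1, it remains to prove
$$
\operatorname{dist}(w)^2\lesssim\Lambda^2\langle MBw,Bw\rangle .
\tag{4.7}
$$

*Step 1: Local minimizers.* Let $z^\Gamma$ be a minimizer of (3.1) for $\underline\mu=B_\Gamma w$. The functions $w_k-z_k^\Gamma$, $k\in\mathcal N(\Gamma)$, then define a single function $v^\Gamma\in U_{m(\Gamma)}|_{\overline\Gamma}$ on $\overline\Gamma$. Put
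$$
\varepsilon_k:=\Lambda\sum_{l\in\mathcal F(k)}\ \sum_{\Gamma:\,l\in\mathcal N(\Gamma)}|z_l^\Gamma|_l^2 .
$$
The numbers $\varepsilon_k$, $\nu_k$ and $H_k$ are constant on each family, and a family has at most eight members. Therefore
$$
\sum_k\nu_kH_k\varepsilon_k\lesssim\Lambda\langle MBw,Bw\rangle .
\tag{4.8}
$$

Let $e_0$ be $\Gamma$ if $\Gamma$ is an edge, and one of its edges if $\Gamma$ is a face. By (P2), or by the boundary condition, the average of $w$ over $e_0$ is the same from all sides of $\Gamma$. The same then holds for $z^\Gamma$. We subtract this common average from all $z_k^\Gamma$ and add it to $v^\Gamma$. After this shift, $z_k^\Gamma\in U_k$ and
$$
N_k(z_k^\Gamma)\lesssim\varepsilon_k\qquad\text{for all }k\in\mathcal N(\Gamma).
\tag{4.9}
$$
To see this, let $c_l$ be the mean value of $z_l^\Gamma$. By Lemma 4.5, every edge average of $z_l^\Gamma$ differs from $c_l$ by $O(\varepsilon_l^{1/2})$. Two patches of $\mathcal N(\Gamma)$ in the same side belong to one family and have a common edge, where their averages agree. The average over $e_0$ from that side is zero. Hence $c_l^2\lesssim\varepsilon_l$, and Lemma 4.5 gives (4.9).

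*Step 2: Order of the construction.* We construct a continuous function $v$ on the skeleton. Set $v=0$ on $\partial\Omega$ and $v(x)=w(x)$ at maximal vertices. Then treat the interfaces in four stages:

1. regular edges;
2. regular faces;
3. the remaining edges;
4. the remaining faces.

The edges of a regular face are regular interfaces or lie in $\partial\Omega$. By Lemma 2.1(b), a hanging cell lies in a regular interface or in $\partial\Omega$. So, when $\Gamma$ is treated, $v$ is already known on its boundary from earlier stages.

We extend $v$ to $\Gamma$ such that
$$
v|_{\overline\Gamma}\in U_{m(\Gamma)}|_{\overline\Gamma},\qquad
\|v-w_k\|_e^2\lesssim\varepsilon_k\quad\text{for every edge }e\subset\Gamma\text{ of a patch }k .
\tag{4.10}
$$
For edges in $\partial\Omega$ the estimate is trivial. Since there are only four stages, the constants do not depend on the refinement depth.

*Step 3: Edges.* Let $\Gamma$ be an edge with master $m$ and endpoints $x_0,x_1$. Let $\phi^0,\phi^1$ be the master's layer functions of width $\tau_m$ at these points. Define
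$$
v:=v^\Gamma+\sum_{i=0}^1\big(v(x_i)-v^\Gamma(x_i)\big)\phi^i\qquad\text{on }\Gamma .
$$
By (4.9), the estimate in (4.10) follows once we show
$$\tau_m|v(x)-v^\Gamma(x)|^2\lesssim\varepsilon_k$$
for both endpoints $x$ and all $k\in\mathcal N(\Gamma)$.

Let $l\in\mathcal F(k)$ be the patch in the same side as $k$ whose edge $e\subset\Gamma$ ends at $x$. Lemma 4.8(b) and (4.9) give
$$
\tau_m|w(x)-v^\Gamma(x)|^2\lesssim\|z_l^\Gamma\|_e^2\lesssim\varepsilon_k .
$$
If $x$ is maximal or lies on $\partial\Omega$, then $v(x)=w(x)$ and we are done.

Otherwise, $x$ hangs in an interface $\Gamma'$ with master $m'$, which has already been treated. In this case $\Gamma$ is not regular, so none of its sides is split. Thus $x$ is a vertex of both $k$ and $m$, and both patches belong to $\mathcal N(\Gamma')$. By Lemma 2.1(a), patch $k$ has an edge $e'\subset\Gamma'$ that ends at $x$. Lemma 4.8(a), (b) and (4.10) for $\Gamma'$ yield
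$$
\tau_m|v(x)-w(x)|^2\lesssim\tau_{m'}|v(x)-w(x)|^2\lesssim\|v-w_k\|_{e'}^2\lesssim\varepsilon_k .
$$
The triangle inequality completes this step.

*Step 4: Faces.* Let $\Gamma$ be a face with master $m$, and let $b:=(v-v^\Gamma)|_{\partial\Gamma}$. Every edge of $\Gamma$ lies in $\partial\Omega$ or in an earlier interface $\Gamma'$ with $m\in\mathcal N(\Gamma')$. By (4.10) and Assumption 2.4, $b$ is a trace of $U_m$ on that edge. We define $v:=v^\Gamma+\mathcal Cb$ on $\Gamma$.

Fix $k\in\mathcal N(\Gamma)$. The boundary $\partial\Gamma$ is covered by at most eight closed edges of patches $l\in\mathcal F(k)\cap\mathcal N(\Gamma)$ in the same side as $k$. On such an edge, $b=(v-w_l)+z_l^\Gamma$. So (4.9) and (4.10) give $\|b\|_{L^2(\partial\Gamma)}^2\lesssim\varepsilon_k$.

On $\Gamma_k$ we have $v-w_k=\mathcal Cb-z_k^\Gamma$. By Lemma 4.8(c) and (4.9), there is $u\in U_k$ with
$$
u=v-w_k\ \text{ on }\Gamma_k,\qquad N_k(u)\lesssim\varepsilon_k .
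\tag{4.11}
$$
Since $N_k(u)$ controls the norms on all edges, this also proves (4.10) for the edges that hang in $\Gamma$.

*Step 5: Patches.* Every face of a patch lies in a face interface or in $\partial\Omega$. So (4.11) holds on all six faces, with $u=0$ on boundary faces. Lemma 4.7 provides $u_k\in U_k$ with trace $v-w_k$ and $|u_k|_k^2\lesssim\Lambda\varepsilon_k$. The functions $w_k+u_k$ form an element of $V^C$. By (4.6) and (4.8),
$$
\operatorname{dist}(w)^2\lesssim\Lambda\sum_k\nu_kH_k\varepsilon_k\lesssim\Lambda^2\langle MBw,Bw\rangle .
$$
This is (4.7). ∎

**Remark.** The proof uses only that $\nu_k$ is the same within each family. It never compares the coefficients on different sides of an interface, so no quasi-monotonicity is needed. The number of patches around an edge or vertex does not enter either. The theorem remains true if further primal constraints are added, because this only restricts the set of functions $w$ in (4.1).

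## 5 The scaled Dirichlet preconditioner and sharpness

### 5.1 Fully matching discretizations

In this section no patch is split, and all patches in $\mathcal N(\Gamma)$ have the same trace space on $\Gamma$. Then $\widetilde V$ is the classical space with vertex values and edge averages as primal degrees of freedom. Every B-spline coefficient on the boundary of a patch belongs to a unique vertex, edge or face.

For $w\in\widetilde V$, let $(P_Dw)_k$ be the discrete harmonic function with the following boundary coefficients. On each interface $\Gamma$ of patch $k$, they are those of
$$
\sum_{l\in\mathcal N(\Gamma)}\delta_l\,(w_k-w_l),\qquad\delta_l:=\nu_l\Big/\sum_{i\in\mathcal N(\Gamma)}\nu_i .
$$
All other boundary coefficients are zero. The scaled Dirichlet preconditioner with coefficient scaling is characterized by $\langle M_{sD}Bw,Bw\rangle=a(P_Dw,P_Dw)$, see [11, 23].

**Theorem 5.1.** *With $\rho:=\max_k\rho_k$, we have $\kappa(M_{sD}F)\lesssim\Lambda(\Lambda+\rho)$.*

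*Proof.* Since $w-P_Dw\in V^C$, the quotient (4.1) is at least one. Since $P_D$ vanishes on $V^C$, it suffices to show $a(P_Dw,P_Dw)\lesssim\Lambda(\Lambda+\rho)\,a(w,w)$.

Fix $\Gamma$ and $k,l\in\mathcal N(\Gamma)$. Either patch can serve as master, so $\tau_k\simeq\tau_l$. The patches share an edge, so $H_k\simeq H_l$. Put
$$g:=(w_k-w_l)|_{\overline\Gamma},\qquad \mathcal E:=|w_k|_k^2+|w_l|_l^2.$$
Let $\theta g$ be the function on $\partial\Omega_k$ that keeps the coefficients of $g$ belonging to $\Gamma$ and has no other nonzero coefficients. We claim that $\theta g$ has an extension $u\in U_k$ with
$$
|u|_k^2\lesssim\Lambda(\Lambda+\rho)\,\mathcal E .
\tag{5.1}
$$
The theorem follows from (5.1) by convexity and summation, because $\sum_l\delta_l=1$ and $\nu_k\delta_l=\nu_l\delta_k$.

Let $c$ be the common average of $w_k$ and $w_l$ over an edge in $\overline\Gamma$, and let $u_i:=w_i-c$ for $i\in\{k,l\}$. Lemma 4.5 gives $N_i(u_i)\lesssim\Lambda\mathcal E$. Hence $\|g\|_e^2\lesssim\Lambda\mathcal E$ on all edges $e\subset\overline\Gamma$. By (P1), $g$ vanishes at the vertices. Let $\phi$ denote layer functions of width $\tau_k$, and let $\beta$ denote the first B-spline, for which $\|\beta\|^2\le\widehat h_k/p_k=\rho_k\tau_k$.

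If $\Gamma$ is the edge $\{x=y=0\}$, then $\theta g$ is the trace of $\beta(x)\beta(y)g(z)$. It is also the trace of
$$
u=\big(\beta(x)\phi(y)+\phi(x)\beta(y)-\phi(x)\phi(y)\big)\,g(z).
$$
By (4.6), $|u|_k^2\lesssim\rho\|g\|_\Gamma^2\lesssim\rho\Lambda\mathcal E$.

If $\Gamma$ is the face $\{z=0\}$, we take $k$ as master and write
$$
\theta g=(g-\mathcal Cg)+\sum_{e\subset\partial\Gamma}g|_e\,(\phi_e-\beta_e)\qquad\text{on }\Gamma .
$$
Here $\mathcal C$ acts on the values on $\partial\Gamma$, and $\phi_e,\beta_e$ depend on the variable transversal to $e$. Each term of the sum vanishes on $\partial\Gamma$. Its product with $\phi(z)$ has energy $\lesssim\rho\Lambda\mathcal E$ by (4.6).

The first term is the difference of the two functions $(u_i-\mathcal Cu_i)|_\Gamma$. Lemmas 4.8(c) and 4.6(b), applied in patch $i$, bound their squared $\|\cdot\|_{00}$-norms by $C\Lambda^2\mathcal E$. Lemma 4.6(a) extends the difference into patch $k$. This proves (5.1). ∎

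For maximal smoothness, $\rho\simeq p\widehat h+\log(1+p)$. Theorem 5.1 then gives $\kappa(M_{sD}F)\lesssim\Lambda^2$ whenever $p\widehat h\lesssim\Lambda$, in particular for grids with at least $p$ knot spans per direction.

### 5.2 Four patches around an edge

Let $\Omega=(-1,1)^2\times(0,1)$ consist of four unit cubes, and let $\nu=1$. We use the same spline space $X$, with uniform knots, in all patches and directions.

**Theorem 5.2.** *If $p/\widehat h$ exceeds an absolute constant, then for every smoothness*
$$
\kappa(MF)\gtrsim\Lambda^2,\qquad\kappa(M_{sD}F)\gtrsim\Lambda^2+\rho .
$$
*In particular, $\kappa(M_{sD}F)\gtrsim p$ for $C^0$ splines, and $\kappa(M_{sD}F)\gtrsim p\widehat h$ for every smoothness.*

*Proof.* Let $\Omega_1=(0,1)^3$, and let $u\in V_1$ have average zero on the interior edge $\{x=y=0\}$. Let $u^{oe}$ be its extension that is odd in $x$ and even in $y$. Let $u^{oo}$ be its extension that is odd in both variables. Both belong to $\widetilde V$.

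The best approximation from $V^C$ is unique, so it has the same symmetry. Therefore
$$
\begin{aligned}
\operatorname{dist}(u^{oe})^2&=4\min\{|v|_1^2:v\in V_1,\ v=u\text{ on }\{x=0\}\},\\
\operatorname{dist}(u^{oo})^2&=4\min\{|v|_1^2:v\in V_1,\ v=u\text{ on }\{x=0\}\cup\{y=0\}\}.
\end{aligned}
$$
For $u^{oe}$, the two blocks $M_\Gamma$ with $\Gamma\subset\{x=0\}$ together contribute exactly $\operatorname{dist}(u^{oe})^2$. Hence $\lambda_{\max}(MF)\ge1$. The function $P_Du^{oo}$ is discrete harmonic and equals $u^{oo}$ on the skeleton. Hence $\lambda_{\min}(M_{sD}F)=1$.

*The term $\Lambda^2$.* Let $n:=\lfloor\frac12\log_2(p/\widehat h)\rfloor\simeq\Lambda$. For $1\le j\le2n$, let $\psi_j$ be the function (4.5) with $\delta=2^{-j}$. It satisfies
$$1-2^{j+1}x\le\psi_j(x)\le e^{-2^{j-1}x},\qquad |\psi_j'(x)|\lesssim2^je^{-2^{j-1}x}.$$
Define
$$
\Psi(x,y):=\sum_{j=1}^n\psi_j(x)\psi_j(y)-\sum_{j=n+1}^{2n}\psi_j(x)\psi_j(y).
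$$
Then $\Psi(0,0)=0$ and $|\nabla\Psi|\lesssim\min\{(x+y)^{-1},4^n\}$, so $\|\Psi\|_{H^1}^2\lesssim n$. Moreover,
$$
\Psi(0,2^{-s})=\Psi(2^{-s},0)=\min\{s,2n-s\}+O(1)\qquad\text{for }0\le s\le2n .
$$
Let $\chi\in X$ be $z(1-z)$, or its interpolant if $p=1$.

Suppose that $v\in V_1$ equals $\Psi\chi$ on $\{x=0\}$, and equals $-\Psi\chi$ or zero on $\{y=0\}$. Consider quarter circles around the interior edge with radii between $2^{-3n/2}$ and $2^{-n/2}$. Along each of them, $v$ changes by at least $n\chi(z)/4$ if $n$ is large. Integration in cylindrical coordinates gives
$$
|v|_1^2\gtrsim n^3 .
\tag{5.2}
$$

First take $u=\big(\Psi(0,y)(1-x)-\Psi(x,0)(1-y)\big)\chi(z)$. By (5.2), $\operatorname{dist}(u^{oo})^2\gtrsim n^3$. The function $u^{oo}$ has no jump on the interior edge. Its jumps on the faces are reproduced in (3.1) by reflected copies of $\pm\Psi\chi$. Hence $\langle MBu^{oo},Bu^{oo}\rangle\lesssim n$, and $\lambda_{\min}(MF)\lesssim n^{-2}$.

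Next take $u=\Psi\chi$. Then $\operatorname{dist}(u^{oe})^2\lesssim n$, while (5.2) applies to $(P_Du^{oe})_1$. Hence $\lambda_{\max}(M_{sD}F)\gtrsim n^2$.

*The term $\rho$.* Put $\tilde\phi_\delta(z):=\phi_\delta(z)-\phi_\delta(1-z)$. This function falls from $1$ to $0$ on $(0,1/2)$, so $1\le2\|\tilde\phi_\delta\|\|\tilde\phi_\delta'\|$. It follows that $\|\tilde\phi_\delta'\|^2\simeq\delta^{-1}$.

For a sufficiently large absolute constant $C_0$, the function $\tilde\phi_\tau-\tilde\phi_{C_0\tau}$ therefore has Rayleigh quotient $\gtrsim\tau^{-2}$. It vanishes at both endpoints and is odd about $1/2$. So $X$ contains an odd discrete Dirichlet eigenfunction $\chi$ with $\|\chi\|=1$ and $\omega:=\|\chi'\|\simeq\tau^{-1}$.

Take $u=\phi_\tau(x)\phi_\tau(y)\chi(z)$. It has average zero on the interior edge, and $\operatorname{dist}(u^{oe})^2\le4|u|_1^2\lesssim1$. The function $v:=(P_Du^{oe})_1$ equals $\beta(x)\chi(z)$ on $\{y=0\}$. Its component $Y(x,y):=\int_0^1v\chi\,dz$ vanishes for $y=1$. Hence
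$$
|v|_1^2\ge\|\partial_yY\|^2+\omega^2\|Y\|^2\ge\omega\|Y(\cdot,0)\|^2=\omega\|\beta\|^2=\frac{\omega\widehat h}{2p+1}\simeq\rho .
$$
So $\lambda_{\max}(M_{sD}F)\gtrsim\rho$. ∎

### 5.3 Conclusions

For three-dimensional multi-patch discretizations obtained by balanced patch splitting, the proposed IETI-DP solver has condition number $O((1+\log p+\log(H/h))^2)$, and this order is attained. The bound holds for every smoothness. It is independent of the refinement depth, the coefficient jumps and the disparity of neighboring grids. Neither eigenvalue problems nor coefficient-dependent refinements are needed.

For the classical scaled Dirichlet preconditioner, we have determined the worst-case growth up to one logarithmic factor, and exactly when $\rho\lesssim\Lambda$. Its loss of robustness comes from the edges, where the first B-spline is wider than the finest resolved scale by the factor $\rho$.

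The theory assumes balanced configurations, a coefficient that is resolved by the initial patches, and quasi-uniform grids with one knot multiplicity per patch. It does not cover anisotropic grids or mixed multiplicities within a patch. As in other deluxe methods, the face blocks are dense. We have not studied their efficient approximation or carried out numerical experiments.
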